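# Constant Speedup for Full Multicast Throughput in Input-Queued Switches

Claude

*Autonomous unpublished manuscript*

## Abstract

An input-queued crossbar running at line rate can carry all admissible unicast traffic, but not all admissible multicast traffic. It has remained open whether a fabric faster by a fixed factor, independent of the number of ports, removes this loss. We show that it does, and we determine the best factor. Without coding, speedup 2 suffices for every switch and no smaller constant does. With linear coding within flows, the exact worst-case speedup for $K$ inputs is $1/(1-(1-1/K)^K)<e/(e-1)$. For traffic made of unicasts and broadcasts, the two constants become $3/2$ and $5/4$. The last value proves a conjecture of Kim et al. and extends it from two inputs to any number.

Our online scheme separates the construction of transmissions from the choice of their receivers. It needs no knowledge of the arrival rates. Without coding and at speedup 2, its mean delay in an $N\times N$ switch at load $\rho$ is $O(\sqrt N/(1-\rho)^2)$. We also show that polynomial growth in $N$ is unavoidable for uncoded policies.

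## I. Introduction

Video distribution and data replication require a switch to copy one packet to many outputs. A crossbar makes such copies at no extra cost, since any number of outputs can listen to one input. Each output, however, can listen to only one input at a time. For unicast traffic this causes no loss: every traffic pattern that overloads no port can be sustained [2]. For multicast traffic it does cause a loss, and the usual remedy is *speedup*, which means running the fabric faster than the lines.

Known results suggest that this remedy does not scale. With a first-in first-out (FIFO) queue for each flow, the necessary speedup grows with the switch size [3]. The best general upper bound that we know of is $O(\log N/\log\log N)$ for $N$ ports [4]. The difficulty is that a packet occupies its input until the *last* of its outputs has taken it. We therefore ask: *Does some constant speedup sustain all admissible multicast traffic? If so, what is the smallest constant, and how much does coding reduce it?*

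A similar worst-receiver effect limits coded caching over fading channels. Destounis, Ghorbel, Paschos and Kobayashi [1] overcome it by decoupling codeword construction from scheduling. One layer turns queued requests into codewords, a second serves the receivers whose channels are currently good, and admission control sets the long-term rates.

Our scheme has a similar decoupling, in which an output listening to another input plays the role of a user in a fade. Each input builds its sequence of transmissions without regard to conflicts. Each output then decides separately which transmissions to take. Our contributions are as follows.

1. We prove that speedup 2 sustains all admissible multicast traffic without coding, and that 2 is the best constant (Theorem 1).
2. We find the exact worst-case speedup with coding within flows, for every number of inputs. We also find both constants for unicast and broadcast traffic (Theorem 1).
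3. We give an online policy that attains these constants (Theorem 5). At integer speedup $d\ge2$ and fixed load near one, we show that the optimal worst-case uncoded delay lies between orders $N^{1/(d^2-1)}$ and $N^{1/(d^2-d)}$ (Theorem 6).

### A. Related work

Multicast scheduling in which a packet may reach its outputs over several transmissions was studied in [6], and hardness results appear in [7]. Ajmone Marsan et al. [3] characterized the uncoded throughput region and showed that it is smaller than the admissible region. Their theorem on growing speedup assumes per-flow FIFO queues, although it is often quoted without that restriction. Our policy keeps many packets of a flow partly delivered at once, so there is no contradiction. Our converses for general uncoded traffic use patterns of the kind introduced in [3]. The new part of the constant 2 is its sufficiency.

Kim, Sundararajan, Médard, Eryilmaz and Kötter [5] characterized the region achievable with coding within flows. For unicasts and broadcasts, they bounded the speedup by $\min\{(2K-1)/K,\,2N/(N+1)\}$ and conjectured the value $5/4$ for two inputs. The lower bounds $5/4$ and $3/2-1/N$ below come from their examples. Recent work on queue-size scaling [8], [9] concerns unicast traffic.

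Several of our tools come from other areas. Giving each item a few random locations and resolving conflicts by a matching is the principle of cuckoo hashing [10], [11], including its version with a stash [12]. Batch codes [13] use replication in a related way. We adapt the standard counting arguments to the requirement that packets of one input never share a location. The factor $1-(1-1/K)^K$ is familiar from fair contention resolution [14]. Deriving stability from batch clearing times follows [15], [16], and our admission rule uses the drift-plus-penalty method [17], as [1] does.

## II. System Model and Problem Formulation

### A. Overview of the System Model

The switch has $K$ inputs and $N$ outputs, for a total of $P=K+N$ ports. A *flow* is a pair consisting of an input and a nonempty set of outputs. These outputs are said to *want* its packets. We write $f\ni p$ if flow $f$ uses port $p$. There are $F$ flows, which may include all possible ones. A *unicast* flow has one output, and a *broadcast* flow has all $N$.

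At each time $t=1,2,\dots$, each input receives at most one packet. A packet of flow $f$ arrives with probability $\lambda_f$. Arrivals are independent across inputs and times, and the switch starts empty. The *load* is
$$\rho(\lambda)=\max_p\sum_{f\ni p}\lambda_f ,$$
and the traffic is *admissible* if $\rho(\lambda)<1$.

With speedup $s$, the fabric performs *rounds* at times $1/s,2/s,\dots$. In a round, each input sends at most one packet-sized symbol, formed from packets that arrived earlier. Each output copies the symbol of at most one input. We consider two classes of policies.

- **Uncoded:** every symbol is a stored packet.
- **Coded:** every symbol is a linear combination of packets of a single flow. Packets are vectors over a field of size $q>N$.

A packet is *delivered* once every output that wants it can recover it. As in [3], [5], a central controller sees all packet headers, and control information has no cost.

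### B. High Level System Operation and Queueing Structure

Time is divided into frames of variable length, and each input has two layers of queues.

1. **Request queues** hold the packets that arrive during the current frame. When the frame ends, these packets form a *batch*.
2. **Codeword queues** hold the transmissions built from the previous batch, in the order in which they will be sent.

The *load* $L$ of a batch is the largest number of its packets that use a single port.

**Example 1.** Input 1 holds packets $a,b$ and input 2 holds $c,d$. There are six outputs, one wanting each pair of packets, so $L=2$. Two rounds are not enough, since any two packets share an output. Now let the inputs send $(a,c)$, then $(b,c)$, then $(b,d)$. The output wanting $\{a,c\}$ takes $a$ in round 1 and $c$ in round 2. The output wanting $\{b,c\}$ takes $c$ in round 1 and $b$ in round 2. Each of the other four outputs also finds two suitable rounds.

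## III. The Minimum Speedup Problem

Let $Q(t)$ be the number of packets that have arrived but are undelivered at time $t$, and let $\Lambda=\sum_f\lambda_f>0$.

**Definition 1 (Stability).** The *mean delay* of a policy is
$$W=\limsup_{t\to\infty}\frac1{\Lambda t}\int_0^t\mathbb E\,Q(u)\,du .$$
The policy is *stable* if $W<\infty$.

**Definition 2 (Required speedup).** For a class of flows and a class of policies, $\sigma(K,N)$ is the infimum of the speedups at which every admissible traffic pattern has a stable policy.

Put $\gamma_K=1-(1-1/K)^K$. Our main result is the following.

**Theorem 1.** *For every $K\ge2$, the value of $\sup_N\sigma(K,N)$ is as follows.*

| Traffic | Uncoded | Coded |
|---|---|---|
| Arbitrary multicast | $2$ | $1/\gamma_K$ |
| Unicasts and broadcasts | $3/2$ | $5/4$ |

*In each case, the listed speedup itself suffices for every $N$. For coded unicast and broadcast traffic, $\sigma(K,N)=5/4$ for every $N\ge3$.*

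*Proof.* Sufficiency follows from Lemmas 2–4 and Theorem 5 below. Necessity is proved in Appendix A. ∎

## IV. Proposed Online Delivery Scheme

### A. Codeword Construction

Without coding, the rounds are divided into $d$ segments of equal length, each slightly longer than $L$. Every input sends each of its packets once per segment, at random positions. The case $d=2$ gives speedup 2.

With coding, every input chooses a flow at random in each round, with probability roughly proportional to the number of packets that the flow has in the batch.

In both constructions, the inputs make their choices independently.

### B. Scheduling and Transmission

Once the inputs have fixed their sequences, the outputs no longer interact. Each output forms a bipartite graph that joins every wanted packet to the rounds in which it is sent. In the coded case, a packet is joined to all rounds in which its flow is sent. The output then listens according to a maximum matching. In the uncoded case, any packet that some output misses is sent again in a round of its own.

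**Definition 3.** An *$(s,\kappa)$-scheme* delivers every batch of load $L$ in at most $s(L+\sqrt{\kappa L}+\kappa)$ rounds.

**Lemma 2.** *For every integer $d\ge2$, there is an uncoded $(d,\kappa)$-scheme with $\kappa=c_dN^{1/(d^2-d)}$, where $c_d$ depends only on $d$. One may take $c_2=289$.*

**Lemma 3.** *There is a coded $(1/\gamma_K,\kappa)$-scheme with $\kappa=4F^2\ln(3F)$.*

**Lemma 4.** *For unicast and broadcast traffic, there are an uncoded $(3/2,2KP)$-scheme and a coded $(5/4,2KP)$-scheme.*

The proofs are in Appendices B–D. Lemma 4 uses a deterministic construction that overlaps unicasts with the broadcasts of other inputs.

Increasing $\kappa$ preserves Definition 3, so from now on we assume $\kappa\ge2+\ln P$.

> **Algorithm 1** (for an $(s,\kappa)$-scheme at speedup $s$)
>
> The first frame has length $\tau_1=\lceil\kappa\rceil$. At the end of frame $k$:
>
> 1. Move all packets in the request queues into a batch, and compute its load $L_k$.
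> 2. Fill the codeword queues and compute the listening schedule of each output.
> 3. Deliver the batch during frame $k+1$, whose length is
> $$\tau_{k+1}=\big\lceil L_k+\sqrt{\kappa L_k}+\kappa\big\rceil. \tag{1}$$

Frame $k+1$ contains at least $\lfloor s\tau_{k+1}\rfloor$ rounds, which is enough by Definition 3.

### C. Practical Implementation

The controller checks each random construction before using it, and draws again if the guarantee fails. A draw succeeds with probability at least $1/2$.

For fixed $d$, the expected computation per frame of the uncoded policy is polynomial in $K$, $N$ and the batch size. This holds even when there are exponentially many flows. For the scheme of Lemma 3, the computation and the delay bound also depend polynomially on $F$.

Batches are delivered in order, so an output can restore packet order by sorting within each frame.

### D. Performance Analysis

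**Theorem 5.** *For all traffic of load $\rho<1$, Algorithm 1 is stable and*
$$W\le\frac{1300\,\kappa}{(1-\rho)^2}.$$
*In particular, the uncoded policy at speedup 2 has $W=O\big((\sqrt N+\log K)/(1-\rho)^2\big)$.*

The proof, in Appendix E, uses the squared frame length as a Lyapunov function.

The next result shows that a constant speedup has an unavoidable cost in delay.

**Theorem 6.** *Fix an integer speedup $d\ge2$ and a load $\rho$ with $d/(d+1)<\rho<1$. Let $W^*(N)$ be the supremum, over traffic of load $\rho$ in an $N\times N$ switch, of the infimum of $W$ over uncoded policies. There are $c,C>0$, depending only on $d$ and $\rho$, such that for all large $N$,*
$$c\,N^{1/(d^2-1)}\le W^*(N)\le C\,N^{1/(d^2-d)} .$$

*Proof.* The upper bound follows from Lemma 2 and Theorem 5. The lower bound is proved in Appendix F. ∎

## V. Fair Admission under Overload

Suppose now that every flow has an unlimited reservoir of packets, as in [1]. Flow $f$ has a concave, nondecreasing, $\beta$-Lipschitz utility $g_f$ on $[0,1]$. The shifted alpha-fair utilities of [1] are examples. The best utility allowed by the line rates is
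$$G^*=\max\Big\{\sum_f g_f(r_f):\ r\ge0,\ \rho(r)\le1\Big\}.$$

The scheduling layer depends only on port loads, so one virtual queue $Z_p$ per port provides enough backpressure. Fix $V>0$ and $0<\delta<1$, and set $Z_p(1)=0$. At time $t$, let $y_f(t)$ be the smallest maximizer of
$$Vg_f(y)-y\sum_{p:\,f\ni p}Z_p(t)\qquad\text{over }0\le y\le1 .$$
Admit packets so that the cumulative number admitted for flow $f$ is $\lfloor\sum_{u\le t}y_f(u)\rfloor$. Then update
$$Z_p(t+1)=\Big[Z_p(t)+\sum_{f\ni p}y_f(t)-(1-\delta)\Big]^+ .$$
Admitted packets are served by Algorithm 1. Let $D_f(t)$ be the number of packets of flow $f$ delivered by time $t$.

**Theorem 7.** *Every admitted packet is delivered within time $8(V\beta+2F)/\delta+8\kappa/\delta^2$, and*
$$\liminf_{t\to\infty}\sum_f g_f\big(D_f(t)/t\big)\ge G^*-\beta K\delta-\frac{PF^2}{2V}.$$

The proof is in Appendix G. Thus, at the speedups of Theorem 1, the crossbar approaches the utility of an ideal switch.

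## VI. Numerical Examples

The table compares the coded speedups of Theorem 1 with the bound of [5] for large $N$.

| $K$ | 2 | 3 | 4 | 8 | $\to\infty$ |
|---|---|---|---|---|---|
| Bound of [5], unicasts and broadcasts | 1.500 | 1.667 | 1.750 | 1.875 | 2 |
| Exact, unicasts and broadcasts | 1.250 | 1.250 | 1.250 | 1.250 | 1.250 |
| Exact, arbitrary multicast | 1.333 | 1.421 | 1.463 | 1.523 | 1.582 |

The exact value for arbitrary multicast is below the earlier bound for the restricted class.

## VII. Conclusions

Separating what the inputs send from what the outputs take gives full multicast throughput at constant speedup. The best constant is 2 without coding and $e/(e-1)$ with coding within flows.

Two questions remain. Our converses do not cover codes that mix different flows, which might lower the coded constants. Also, the exponents in Theorem 6 agree only to first order in large $d$. At speedup 2 they are $1/3$ and $1/2$.

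## VIII. Appendix: Proofs

We use Hall's theorem, and König's theorem that a bipartite multigraph of maximum degree at most $\Delta$ is a union of $\Delta$ matchings. We also use the Chernoff and Bernstein bounds. If $X$ is a sum of independent Bernoulli variables with mean $\mu$, then for $x\ge0$,
$$\Pr\{X\le\mu-x\}\le e^{-x^2/(2\mu)},\qquad \Pr\{X>\mu+\sqrt{2\mu x}+x\}\le e^{-x}. \tag{2}$$

### A. Necessity in Theorem 1

Under a stable policy, $\mathbb E Q(t)$ is bounded along some sequence $t\to\infty$. Along this sequence, the number $D_f$ of delivered packets of flow $f$ satisfies $\mathbb E D_f=\lambda_ft-O(1)$. The number $R$ of rounds is at most $st$. Hence any pathwise inequality $R\ge\sum_fw_fD_f$ implies $s\ge\sum_fw_f\lambda_f$.

Each pattern below has load $\rho<1$, and we let $\rho\uparrow1$ at the end. Unused inputs carry no traffic. In the coded cases, a dimension count shows that each output of flow $f$ must have copied at least $D_f$ symbols of $f$.

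*Uncoded, arbitrary multicast.* Give each of two inputs $M$ flows of rate $\rho/M$. Create one output for each set of $M$ of these $2M$ flows, and let it want exactly those flows. Then any $M$ or fewer packets are wanted by a common output.

Form a graph on the delivered packets by joining two packets whenever they are sent in the same round. Different components use disjoint sets of rounds. Consider a component with $v$ packets that uses $r$ rounds.

If $v\le M$, one output must copy all $v$ packets, so $r\ge v$. Otherwise, since each round creates at most one edge, $r\ge v-1\ge vM/(M+1)$. Summing over components gives $R\ge\frac M{M+1}\sum_fD_f$. Hence $s\ge2\rho M/(M+1)$, and we let $M\to\infty$.

*Coded, arbitrary multicast.* Index the outputs by $v\in\{1,\dots,K\}^K$. Input $i$ has $K$ flows of rate $\rho/K$, and its $a$-th flow is wanted by the outputs with $v_i=a$. In any round, at most $\gamma_KK^K$ outputs want a flow that is being sent. Each flow has $K^{K-1}$ outputs, so
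$$\gamma_KK^KR\ge K^{K-1}\sum_fD_f .$$
The total arrival rate is $K\rho$, which gives $s\ge\rho/\gamma_K$.

*Uncoded, unicasts and broadcasts* [5]. Input 1 broadcasts at rate $\rho(1-1/N)$. Input 2 sends unicasts at rate $\rho/N$ to each output. Let $D_b$ and $D_u$ count the delivered broadcasts and unicasts, and suppose that $a$ of these broadcasts were sent exactly once.

No unicast is delivered in those $a$ rounds, so $R\ge a+D_u$. Counting the transmissions of input 1 gives $R\ge2D_b-a$. Adding the two inequalities yields $s\ge\rho(3/2-1/N)$.

*Coded, unicasts and broadcasts* [5]. Let $N\ge3$. Input 1 has a broadcast flow and a unicast flow to output 1. Input 2 has unicast flows to outputs 2 and 3. All four rates are $\rho/2$. Arrange the following five receptions in a cycle:

1. the unicast at output 1;
2. the broadcast at output 2;
3. the unicast at output 2;
4. the unicast at output 3;
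5. the broadcast at output 3.

Neighbors on the cycle either share an output or need different flows from the same input. Thus a round contains at most two of these receptions, and $2s\ge5\rho/2$. ∎

### B. Proof of Lemma 2

Use $d$ segments of $m=L+h$ rounds each, where $h\ge1$ is chosen below. Independently for each input and each segment, place that input's packets in the segment by a uniformly random injection. Write $(m)_k=m(m-1)\cdots(m-k+1)$.

**The case $d=2$.** Fix an output. Form a bipartite multigraph whose vertices are the $2m$ rounds, with one edge for each wanted packet joining its two rounds. If every component has at most one cycle, the edges can be assigned to distinct endpoints. To do so, orient the cycle cyclically, orient all other edges away from it (or away from a root, in a tree), and assign each edge to its head.

An *obstruction* consists of a path on $k\ge2$ vertices and two further edges, one from each end of the path to a vertex of the path. A component with more edges than vertices contains one of three subgraphs:

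- three internally disjoint paths with the same endpoints;
- two cycles with one common vertex;
- two disjoint cycles joined by a path.

Each of these is an obstruction. Deleting one edge from every obstruction therefore leaves a set of packets that the output can receive. Hence the number of packets it misses is at most the number of obstructions.

We count the obstructions on $k$ vertices. Put $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$. There are at most $2(m)_a(m)_b$ vertex sequences for the path and $k^2$ choices for the other ends of the two further edges. There are at most $(L)_{k+1}$ ways to assign distinct packets to the edges, so we may assume $k+1\le L$.

Suppose that $k_i$ of the assigned packets belong to input $i$. The configuration is impossible unless the edges of each input form a matching, which forces $k_i\le b$. In that case its probability is $\prod_i(m)_{k_i}^{-2}$. We have
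$$\prod_i(m)_{k_i}\ge(m)_{k+1},\qquad \prod_i(m)_{k_i}\ge m\,(m)_a(m)_b .$$
The first inequality follows by comparing factors. The second is Karamata's inequality: the function $x\mapsto\ln(m)_x$ has decreasing increments, and $(a,b,1,0,\dots)$ majorizes $(k_i)$.

The expected number of obstructions is therefore at most
$$\sum_{k=2}^{L-1}\frac{2k^2}{m}\,\frac{(L)_{k+1}}{(m)_{k+1}}\le\frac2m\sum_{k\ge1}k^2\Big(\frac Lm\Big)^{k+1}\le\frac{4}{m(1-L/m)^3}=\frac{4m^2}{h^3}.$$

Take $h=\lceil N^{1/4}\sqrt L+\sqrt N\rceil$, so that $h^4\ge NL^2$ and $h^2\ge N$. The expected number of misses over all outputs is at most
$$\frac{8NL^2}{h^3}+\frac{8N}{h}\le16h .$$
With probability at least $1/2$ there are at most $32h$ misses. We repair each in a separate round. The total is at most $2L+34h$ rounds, which meets Definition 3 with $\kappa=289\sqrt N$.

**The case $d\ge3$.** For a fixed output, call a set of $k$ wanted packets *crowded* if together they occupy at most $k-1$ rounds. This requires $d+1\le k\le L$. After one packet is deleted from every crowded set, Hall's condition holds. So the number of misses is at most the number of crowded sets.

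Fix $k$ packets and $k-1$ rounds, of which $u_r$ lie in segment $r$. The probability that all transmissions of these packets lie in these rounds is at most
$$\prod_{r=1}^d(u_r/m)^k\le\big(k/(dm)\big)^{dk},$$
by the arithmetic–geometric mean inequality. We use $\binom{dm}{k-1}\le\frac km\binom{dm}k$ and $\binom nk\le(en/k)^k$. The expected number of crowded sets is then at most
$$\sum_{k=d+1}^{L}\frac km\Big[e^2d^{1-d}\Big(\frac km\Big)^{d-2}\Big]^k\le\frac{C_d}{m^{d^2-d-1}},\qquad C_d=\sum_{k\ge1}k^{d^2-d-1}\Big(\frac{e^2}9\Big)^k<\infty .$$
Here we used $k\le m$ and $1+(d-2)k\ge d^2-d-1$.

Take $h=\lceil N^{1/(d^2-d)}\rceil$. The expected number of misses over all outputs is at most $C_dh$. With probability at least $1/2$, the batch is thus delivered in $dL+(d+2C_d)h$ rounds or fewer. ∎

### C. Proof of Lemma 3

Let flow $f$ have $n_f$ packets in the batch. We first recall a standard fact, also used in [5].

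*If every output of $f$ listens to $f$ in exactly $n_f$ rounds, the coefficients can be chosen so that all these outputs decode.*

Indeed, before each such round, every listener knows a proper subspace of $\mathbb F_q^{n_f}$. These subspaces cover at most a fraction $N/q<1$ of all vectors. A coefficient vector outside their union raises the rank of every listener. Random sampling finds one in at most $N+1$ expected trials.

Now set $\ell=\ln(3F)$ and $h=\lceil\sqrt{2L\ell}+2\ell\rceil$, so that $h^2\ge2(L+h)\ell$. Use $m=\lceil(L+Fh)/\gamma_K\rceil$ rounds. In each round, independently, each input selects its flow $f$ with probability
$$x_f=\frac{n_f+h}{L+Fh},$$
and otherwise stays idle. These probabilities sum to at most one at every port.

Let $A$ be a nonempty set of flows wanted by a common output, and let $A_i$ be those at input $i$. Write $x(A)$ and $n(A)$ for sums over $A$. A round contains some flow of $A$ with probability
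$$1-\prod_i\big(1-x(A_i)\big)\ge1-\big(1-x(A)/K\big)^K\ge\gamma_K\,x(A).$$
The first step is the arithmetic–geometric mean inequality, and the second is concavity on $[0,1]$.

The number of such rounds is therefore binomial, with mean at least $n(A)+h|A|$. By (2) and $n(A)\le L$, it is smaller than $n(A)$ with probability at most
$$\exp\Big(-\frac{h^2|A|^2}{2(n(A)+h|A|)}\Big)\le\exp\Big(-\frac{h^2|A|}{2(L+h)}\Big)\le(3F)^{-|A|}.$$
The sum over all nonempty $A$ is at most $e^{1/3}-1<1/2$.

When none of these events occurs, Hall's theorem gives every output a listening schedule with exactly $n_f$ rounds for each wanted flow $f$. All outputs then decode. Finally, $\gamma_Km\le L+Fh+1\le L+\sqrt{\kappa L}+\kappa$ for $\kappa=4F^2\ell$. ∎

### D. Proof of Lemma 4

Let input $i$ hold $b_i$ broadcast packets, with $b_1$ the largest. Let $u_{kj}$ count the unicast packets from input $k$ to output $j$. Put
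$$B=\sum_ib_i,\qquad B'=B-b_1,\qquad U=L-B .$$
Row $k$ of $u$ sums to at most $L-b_k$, and each column sums to at most $U$. If $U=0$, there are no unicasts and $L$ rounds suffice. So assume $U>0$.

Split $u=u^{(0)}+u^{(1)}+\dots+u^{(K)}$, where
$$u^{(0)}_{kj}=\frac{U\,u_{kj}}{L-b_k},\qquad u^{(i)}_{kj}=\frac{b_i\,u_{kj}}{L-b_k}\,\mathbf 1\{k\ne i\}\quad(i\ge1).$$
All row and column sums of $u^{(0)}$ are at most $U$. For $i\ge1$, row $i$ of $u^{(i)}$ is zero and its other row sums are at most $b_i$. Its largest column sum $z_i$ satisfies
$$z_1\le\frac{b_1U}{U+b_1},\qquad z_i\le\frac{b_iU}{U+B'}\quad(i\ge2). \tag{3}$$
In particular, $z_i\le b_i$. Moreover, for every output $j$,
$$\sum_{i\ge1}\sum_ku^{(i)}_{kj}=\sum_ku_{kj}\frac{B-b_k}{L-b_k}\le\frac{UB}L\le\frac L4. \tag{4}$$

Round all entries down, which preserves these bounds. Fewer than $K$ packets of each pair $(k,j)$ are left over. By König's theorem, the leftovers take at most $KP$ rounds and $u^{(0)}$ takes at most $U$ rounds.

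*Coded scheme.* For each $i\ge1$, deliver $u^{(i)}$ in $b_i$ rounds while input $i$ sends its broadcast flow. Every output that is not taking a unicast takes the broadcast symbol. By (4), each output misses at most $\lfloor L/4\rfloor$ broadcast symbols in total.

Add $\lfloor L/4\rfloor$ rounds in which all inputs send their broadcast flows simultaneously. Each output listens to each input as many times as it missed that input. By the fact in Appendix C, all outputs decode. The total is at most $B+U+L/4+KP=5L/4+KP$ rounds.

*Uncoded scheme.* Let $m_i=\lceil\max(b_i/2,z_i)\rceil\le b_i$. In the graph of $u^{(i)}$, split each input into two vertices of degree at most $m_i$. König's theorem divides the packets into $m_i$ groups. Each group uses every input at most twice and every output at most once.

Deliver each group in two rounds, while input $i$ sends one broadcast packet in both. Every output is free in at least one of the two rounds, so it receives that packet. Send the other $b_i-m_i$ broadcasts alone. This takes $b_i+m_i$ rounds for input $i$.

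Let $\psi(x)=\max\{x/2,\ xU/(x+U)\}$. Since $xU/(x+U)\le(x+U)/4$, we have $\psi(x)\le x/2+U/4$. By (3),
$$\sum_im_i\le\psi(b_1)+\psi(B')+K\le L/2+K .$$
The total is at most $3L/2+K+KP$ rounds. ∎

### E. Proof of Theorem 5

Put $\epsilon=1-\rho$. Condition on the history at the start of frame $k$, which determines $\tau=\tau_k\ge\kappa$. We write $\mathbb E_k$ and $\|\cdot\|$ for the conditional expectation and $L^2$ norm.

The number of arrivals that use a given port during the frame is a sum of independent Bernoulli variables, with mean at most $\rho\tau$. Let $Y$ be the least $y\ge0$ for which $L_k\le\rho\tau+\sqrt{2\tau y}+y$. By (2), $\Pr\{Y>y\}\le Pe^{-y}$. Hence $\|Y\|\le\ln P+\sqrt2\le\kappa$, and
$$\|L_k\|\le\rho\tau+3\sqrt{\kappa\tau}\le4\tau .$$
Equation (1) now gives $\|\tau_{k+1}\|\le\rho\tau+7\sqrt{\kappa\tau}$. By convexity of the square,
$$\mathbb E_k\,\tau_{k+1}^2-\tau_k^2\le-\epsilon\tau_k^2+\frac{49\kappa}{\epsilon}\,\tau_k. \tag{5}$$

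Let $\nu\le t+1$ be the number of frames that begin before time $t$. The event $\{k\le\nu\}$ is known at the start of frame $k$, so we may sum (5) over $k\le\nu$ and take expectations. We have $\sum_{k\le\nu}\tau_k\le t+\tau_\nu$ and $49\kappa\tau_\nu/\epsilon\le\epsilon\tau_\nu^2/2+O(1)$, where $O(1)$ does not depend on $t$. It follows that
$$\mathbb E\sum_{k\le\nu}\tau_k^2\le\frac{98\kappa}{\epsilon^2}\,t+O(1). \tag{6}$$

A packet arriving in frame $k$ waits at most $\tau_k+\tau_{k+1}$. Condition further on its arrival at a specified input and time. The other arrivals are independent of this event, and the packet adds at most one to the load. So the conditional mean of $L_k$ is at most $4\tau_k+1\le5\tau_k$. Since $\tau_{k+1}\le2L_k+2\kappa$, the packet's expected wait is at most $13\tau_k$.

The expected total wait of the packets arriving in frame $k$ is thus at most $13\Lambda\tau_k^2$. With (6), this gives $W\le13\cdot98\,\kappa/\epsilon^2\le1300\,\kappa/\epsilon^2$. ∎

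### F. Lower Bound in Theorem 6

Use $K_0=\lfloor N^{1/(d+1)}/e\rfloor$ inputs, each with $d+1$ flows of rate $\rho/(d+1)$. Assign one output to every set of $d+1$ flows. This needs
$$\binom{K_0(d+1)}{d+1}\le(eK_0)^{d+1}\le N$$
outputs. The load is $\rho$, the total rate is $\Lambda=K_0\rho$, and any $d+1$ packets are wanted by a common output.

Consider an uncoded policy with $W<\infty$, and let $t\to\infty$ along a sequence on which $\mathbb EQ(t)$ is bounded. We count only the transmissions of a packet made up to its delivery. Put
$$\eta=1-\frac{d}{\rho(d+1)}>0,\qquad T=\frac{2(W+1)}\eta .$$

By time $t$ there are at most $K_0dt$ transmissions. Hence at most $K_0dt/(d+1)=(1-\eta)\Lambda t$ packets are sent more than $d$ times. For large $t$, the expected total delay of the delivered packets is at most $(W+1)\Lambda t$. So in expectation at most $\eta\Lambda t/2$ of them wait longer than $T$.

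In expectation, therefore, at least $\eta\Lambda t/2-O(1)$ packets are delivered using at most $d$ rounds, all within an interval of length $T$.

There are at most $dt\,(dT+1)^{d-1}$ such sets of rounds, as one sees by choosing the first round and then the others. No set can serve $d+1$ of these packets, since their common output copies only one symbol per round. Letting $t\to\infty$ gives
$$\eta\rho K_0/2\le d^2(dT+1)^{d-1}.$$
For large $N$, this implies $W\ge c\,N^{1/(d^2-1)}$. ∎

### G. Proof of Theorem 7

If $Z_p(t)\ge V\beta$, then $y_f(t)=0$ for every $f\ni p$. Thus $Z_p(t)\le V\beta+F$ at all times. Allowing for rounding, a frame of length $\tau_k$ produces a batch of load
$$L_k\le(1-\delta)\tau_k+H,\qquad H=V\beta+2F .$$
By (1),
$$\tau_{k+1}\le(1+\delta/2)L_k+2\kappa/\delta\le(1-\delta/2)\tau_k+2H+2\kappa/\delta .$$
By induction, every frame has length at most $4H/\delta+4\kappa/\delta^2$. A packet waits at most two frames, which proves the delay bound.

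Let $r^*$ attain $G^*$, and put $\Phi(t)=\frac12\sum_pZ_p(t)^2$. Squaring the update gives
$$\Phi(t+1)-\Phi(t)\le\frac{PF^2}2+\sum_pZ_p(t)\Big(\sum_{f\ni p}y_f(t)-(1-\delta)\Big).$$
Subtract $V\sum_fg_f(y_f(t))$ from both sides. Our choice of $y(t)$ minimizes the resulting right-hand side, so we may replace it there by $(1-\delta)r^*$. The terms containing $Z_p(t)$ then become nonpositive. Since $\sum_fr_f^*\le K$, we obtain
$$\Phi(t+1)-\Phi(t)-V\sum_fg_f(y_f(t))\le\frac{PF^2}2-V(G^*-\beta K\delta).$$

Sum over time and apply Jensen's inequality. This proves the utility bound for the time averages of $y_f$. Delays are bounded, so $D_f(t)-\sum_{u\le t}y_f(u)$ is bounded, and the same limit holds for the delivered rates. ∎
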